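\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\def\delt{\frac{\partial}{\partial t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Euclidean space by the maximum principle]
{Stability of Euclidean space under Ricci flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E20, 35B35, 35B50}
\keywords{Stability, Ricci flow, maximum principle.}

\begin{abstract}
  Schn\"urer, Schulze and Simon proved that a Ricci harmonic map heat
  flow on $\R^n$ which stays $C^0$-close to the Euclidean metric, and
  is initially asymptotic to it, converges to it uniformly with all
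  derivatives. We give a short proof that uses only the maximum
  principle. A Gaussian barrier yields uniform convergence, and a single
  gradient estimate then yields convergence of every derivative. The
  closeness constant can be taken to be $1/7$ in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Let $h$ be the Euclidean metric on $\R^n$ and let $g_0$ be a continuous
Riemannian metric. We consider the behavior for large times of the Ricci
harmonic map heat flow, or $h$-flow,
\begin{equation}\label{flow}
\begin{cases}
\,\delt g_{ij}=-2R_{ij}+{}^g\nabla_iV_j+{}^g\nabla_jV_i
&\text{in }\R^n\times(0,\infty),\\
\,g(0)=g_0&\text{in }\R^n,
\end{cases}
\end{equation}
where $V_i=g_{ik}\,g^{rs}\,{}^g\Gamma^k_{rs}$ in standard coordinates.
This is Ricci flow in DeTurck's gauge. By a solution we mean a family of
metrics which is continuous on $\R^n\times[0,\infty)$, is smooth for
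$t>0$, and satisfies \eqref{flow}. We assume no bounds on its
derivatives.

\begin{definition}
A metric $g$ is $\epsilon$-close to $h$ if its eigenvalues with respect
to $h$ lie in $\left[(1+\epsilon)^{-1},1+\epsilon\right]$.
\end{definition}

Our aim is a simple proof of the main theorem of O. Schn\"urer,
F. Schulze and M. Simon \cite[Theorem 1.3]{SSS}. There it is stated with
a small constant $\tilde\epsilon(n)$ in place of $\frac17$.

\begin{theorem}\label{main thm}
  Suppose that $g$ solves \eqref{flow} and that $g(t)$ is
  $\frac17$-close to $h$ for every $t\geq0$. Suppose also that $g_0$ is
  $\epsilon(r)$-close to $h$ outside $B_r(0)$, where $\epsilon(r)\to0$
  as $r\to\infty$. Then, for every $k\in\{0,1,2,\ldots\}$,
  $$\sup_{\R^n}\left|\nabla^k(g(t)-h)\right|\to0
  \quad\text{as }t\to\infty,$$
  where norms and derivatives are Euclidean.
\end{theorem}

The existence of such solutions, and the convergence of the associated
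Ricci flow under an integrability condition, are separate results
\cite[Theorems 1.2 and 1.4]{SSS}. They are neither used nor reproved
here. The only fact we quote is the coordinate form \eqref{shi} of
\eqref{flow}.

\textbf{Outline.}
The function $|g-h|^2$ is a subsolution for the operator
$\delt-g^{ab}\nabla_a\nabla_b$. A slowly decaying Gaussian is a
supersolution for this operator, however much the coefficients
oscillate. Comparing the two gives $g(t)\to h$ uniformly, before any
derivative has been estimated.

This order of the steps also shortens the treatment of the derivatives.
The tensor $g-h$ solves a parabolic system whose right-hand side is
quadratic in the gradient. For any such system, a small solution $U$ has
a small gradient. Moreover, the pair $(U,\nabla U)$ solves a system of
the same type. Hence uniform convergence to zero passes from each
derivative to the next. The smallness required depends on the order of
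the derivative, but it can always be achieved by waiting. So no separate
estimate for higher derivatives is needed.

\begin{remark}
  The proof uses only that $g_0-h\to0$ as $|x^1|\to\infty$, uniformly in
  the other coordinates. Lifting to $\R^n$, we see that it also covers
  the flat manifolds $\R^{n-k}\times\mathbb T^k$, $k<n$, of
  \cite[Remark 1.7]{SSS}.
\end{remark}

The proof in \cite{SSS} rests on the monotonicity of the integrals
$$\int\limits_{\R^n}\Big(\sum_i\left(\lambda_i^m+\lambda_i^{-m}-2\right)
-\delta\Big)_+^p,$$
where the $\lambda_i$ are the eigenvalues of $g$ and $m$ is large. A
local closeness estimate shows that these integrals are finite, and
monotonicity follows by integrating by parts on superlevel sets. The
interior estimates of all orders of M. Simon \cite{Simon}, which build on
work of W.-X. Shi \cite{Shi}, then give both uniform convergence and the
decay of the derivatives. In \cite[Lemma 2.2 and Appendix B]{SSShyp},
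Schn\"urer, Schulze and Simon replaced the power sums by $|g-h|^2$, while
keeping the integral method and the interior estimates. That is the work
closest to ours. Lemma \ref{sub lem} below is their differential
inequality with an explicit constant.

H. Koch and T. Lamm \cite{KL} constructed solutions for $L^\infty$-small
perturbations by a fixed point argument based on singular integral
estimates. A. Appleton \cite{App} proved $L^p$-bounds and decay rates for
these solutions. Together with continuous dependence on the initial data,
this gives another route to the conclusion of Theorem \ref{main thm} for
the solutions of \cite{KL}.

The tools we use instead are classical. Gaussian comparison functions are
standard for equations in non-divergence form, see for example \cite{AT}.
For mean curvature flow, barriers were used to prove stability of the
plane by J. Clutterbuck, O. Schn\"urer and F. Schulze
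\cite[Appendix C]{CSS}; see also the argument of G. Huisken in
\cite[Appendix A]{CS}. Our gradient estimate is an instance of
Bernstein's method, as are those in \cite{Shi,Simon}, and treating
derivatives as new unknowns is a familiar device. The contribution of
this note is to show that, used in the order above, these tools replace
the integral estimates, the local closeness estimate and the higher order
interior estimates.

Section \ref{nota sec} fixes the notation, and Section \ref{evol sec}
contains the evolution equations. We prove the gradient estimate in
Section \ref{int sec}. The barrier argument and the proof of Theorem
\ref{main thm} are in Section \ref{conv sec}.

\section{Notation}\label{nota sec}
We use coordinates with $h_{ij}=\delta_{ij}$ and sum over repeated upper
and lower indices. The symbol $\nabla$ stands for spatial partial
derivatives, and $|\cdot|^2$ is the sum of the squares of all components.
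Balls are open and Euclidean. We put $Z:=g-h$.

We will work with operators $L=\delt-A^{ij}\nabla_i\nabla_j$, where
$(A^{ij})$ is symmetric and positive definite. For smooth scalar or
vector valued functions, they obey the product rule
\begin{equation}\label{product}
L\langle U,W\rangle=\langle LU,W\rangle+\langle U,LW\rangle
-2A^{ij}\langle\nabla_iU,\nabla_jW\rangle.
\end{equation}
The maximum principle is needed only in its pointwise form: if a smooth
function $f$ attains its maximum over a backward neighborhood
$B_r(x_1)\times(t_1-r,t_1]$ at $(x_1,t_1)$, then $Lf(x_1,t_1)\geq0$.

\section{Evolution Equations}\label{evol sec}
Let $L=\delt-g^{ab}\nabla_a\nabla_b$. Written out in coordinates, see
\cite[Lemma 2.1]{Shi}, the flow equation \eqref{flow} reads
\begin{equation}\label{shi}
\begin{split}
Lg_{ij}=\tfrac12g^{ab}g^{pq}\big(&\nabla_ig_{pa}\nabla_jg_{qb}
+2\nabla_ag_{jp}\nabla_qg_{ib}-2\nabla_ag_{jp}\nabla_bg_{iq}\\
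&-2\nabla_jg_{pa}\nabla_bg_{iq}-2\nabla_ig_{pa}\nabla_bg_{jq}\big).
\end{split}
\end{equation}

\begin{lemma}\label{sub lem}
If $g$ solves \eqref{flow} and is $\frac17$-close to $h$, then
$L|Z|^2\leq0$ for $t>0$.
\end{lemma}
\begin{proof}
Rotate the coordinates so that $g=\diag(\lambda_1,\ldots,\lambda_n)$ at
the point considered. There \eqref{shi} gives
\begin{align*}
2\langle Z,LZ\rangle=\sum_{i,a,p}\frac{\lambda_i-1}{\lambda_a\lambda_p}
\Big(&(\nabla_ig_{pa})^2+2\nabla_ag_{ip}\nabla_pg_{ia}\\
&-2(\nabla_ag_{ip})^2-4\nabla_ig_{pa}\nabla_ag_{ip}\Big).
\end{align*}
By the Cauchy-Schwarz inequality, the absolute values of the brackets sum
to at most $(1+2+2+4)|\nabla g|^2$. Since
$\frac78\leq\lambda_i\leq\frac87$, we conclude from \eqref{product} that
\[
L|Z|^2\leq\left(9\cdot\tfrac17\cdot\left(\tfrac87\right)^2
-2\cdot\tfrac78\right)|\nabla g|^2\leq0.\qedhere
\]
\end{proof}

From now on, only the shape of \eqref{shi} matters.

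\begin{definition}
Let $\Omega\subset\R^N$ be an open neighborhood of $0$. A
\emph{quadratic system} for a smooth map
$U\colon\R^n\times(0,\infty)\to\Omega$ is an equation
\begin{equation}\label{system}
LU:=\delt U-A^{ij}(U)\nabla_i\nabla_jU=Q(U)(\nabla U,\nabla U).
\end{equation}
Here $A(U)$ is a positive definite symmetric $n\times n$ matrix, $Q(U)$
is an $\R^N$-valued bilinear form, both depend smoothly on $U\in\Omega$,
and $A^{ij}(0)=\delta^{ij}$.
\end{definition}

By \eqref{shi}, $Z$ solves a quadratic system, with $A(Z)=(h+Z)^{-1}$ and
$\Omega$ the set of symmetric matrices $Z$ such that $h+Z>0$.

\begin{lemma}\label{pair lem}
If $U$ solves a quadratic system, then so does $W:=(U,\nabla U)$.
\end{lemma}
\begin{proof}
Differentiating \eqref{system} yields
\begin{equation}\label{diff system}
\begin{split}
L\nabla_kU=&\,\big(DA^{ij}(U)\nabla_kU\big)\nabla_i\nabla_jU
+Q(U)(\nabla\nabla_kU,\nabla U)\\
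&+Q(U)(\nabla U,\nabla\nabla_kU)
+\big(DQ(U)\nabla_kU\big)(\nabla U,\nabla U).
\end{split}
\end{equation}
The right-hand side of \eqref{system} and the first three terms here are
quadratic forms in $\nabla W=(\nabla U,\nabla^2U)$ whose coefficients
depend smoothly on $U$. The last term is a quadratic form in $\nabla U$
whose coefficient $DQ(U)\nabla_kU$ depends smoothly on $W$. So
\eqref{system} and \eqref{diff system} together form a quadratic system
for the map $W$, which takes values in $\Omega\times\R^{nN}$.
\end{proof}

\section{An Interior Estimate}\label{int sec}
\begin{lemma}\label{grad lem}
For every quadratic system there is a constant $\kappa>0$ with the
following property. If $U$ is a solution, $t_0>1$, and
$|U|<\delta\leq\kappa$ on $\R^n\times[t_0-1,t_0]$, then
$$\sup_{\R^n}|\nabla U(\cdot,t_0)|\leq\delta/\kappa.$$
\end{lemma}
\begin{proof}
Fix $\rho>0$ such that the closed ball $\{|U|\leq\rho\}$ lies in $\Omega$
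and the eigenvalues of $A$ lie in $\left[\frac12,2\right]$ on this ball.
Let $0<\kappa\leq\rho$. We write $c$ for constants that depend only on
the system and on $\rho$. Wherever $|U|\leq\rho$, equations
\eqref{product}, \eqref{system} and \eqref{diff system} imply
\begin{align*}
L|U|^2\leq&\,(c|U|-1)|\nabla U|^2,\\
L|\nabla U|^2\leq&\,-|\nabla^2U|^2+c|\nabla U|^2|\nabla^2U|+c|\nabla U|^4
\leq-\tfrac12|\nabla^2U|^2+c|\nabla U|^4.
\end{align*}
Given $x_0\in\R^n$, we consider
$$\eta:=\kappa\left(1-(t_0-t)-|x-x_0|^2\right)\quad\text{and}\quad
F:=|U|^2+\eta^2|\nabla U|^2$$
on the compact set
$K:=\{\eta\geq0,\ t\leq t_0\}\subset\R^n\times[t_0-1,t_0]$. On $K$ we
have $\eta\leq\kappa$, $|\nabla\eta|\leq2\kappa$ and
$L\eta^2\leq c\kappa^2$. The cross term in $L(\eta^2|\nabla U|^2)$
satisfies
$$-2A^{ij}\nabla_i\eta^2\,\nabla_j|\nabla U|^2
\leq c\kappa\eta|\nabla U||\nabla^2U|
\leq\tfrac12\eta^2|\nabla^2U|^2+c\kappa^2|\nabla U|^2.$$
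Adding these inequalities and using $\eta^2|\nabla U|^2\leq F$, we obtain
\begin{equation}\label{F ineq}
LF\leq\Big(c_0\left(|U|+\kappa^2+F\right)-1\Big)|\nabla U|^2
\quad\text{on }K,
\end{equation}
where $c_0$ depends only on the system and on $\rho$. Now fix $\kappa$ so
small that $c_0(\kappa+2\kappa^2)<1$.

We claim that $F<\delta^2$ on $K$. Otherwise, choose a point $(x_1,t_1)$
in the compact set $K\cap\{F\geq\delta^2\}$ with $t_1$ minimal. As
$|U|<\delta$, we have $\eta>0$ and $\nabla U\neq0$ at this point. In
particular, $K$ contains a backward neighborhood of $(x_1,t_1)$. By the
minimality of $t_1$ and continuity, $F\leq\delta^2$ on that neighborhood.
Hence $F=\delta^2$ and $LF\geq0$ at $(x_1,t_1)$. But \eqref{F ineq} gives
$LF<0$ there, a contradiction.

At $(x_0,t_0)$, the claim yields $\kappa|\nabla U|<\delta$.
\end{proof}

\section{Convergence of the Metric}\label{conv sec}
\begin{lemma}\label{barrier lem}
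Suppose that $g$ solves \eqref{flow} and is $\frac17$-close to $h$. Put
$\omega(R):=\sup_{|x^1|\geq R}|g_0-h|$. Then, for all $R>0$ and $t\geq0$,
\begin{equation}\label{C0 est}
\sup_{\R^n}|g(t)-h|^2\leq\omega(R)^2
+2\,\omega(0)^2\left(\frac{R^2}{R^2+t}\right)^{1/8}.
\end{equation}
\end{lemma}
\begin{proof}
Let $L=\delt-g^{ab}\nabla_a\nabla_b$. Write $y:=x^1$ and $s:=R^2+t$, and
define
$$G:=\left(\frac{R^2}{s}\right)^{1/8}\exp\left(-\frac{y^2}{8s}\right).$$
The eigenvalues of $(g^{ab})$ lie in $\left[\frac12,2\right]$, so
\begin{align*}
LG=&\,\left(\frac{2g^{11}-1}{8s}
+\frac{\left(2-g^{11}\right)y^2}{16s^2}\right)G\geq0,\\
L\left(|x|^2+5nt\right)=&\,5n-2\tr g^{-1}>0.
\end{align*}
By Lemma \ref{sub lem}, for every $\mu>0$ the function
$$w:=|Z|^2-\omega(R)^2-2\,\omega(0)^2G-\mu\left(|x|^2+5nt\right)$$
therefore satisfies $Lw<0$ for $t>0$. At $t=0$ we have $w\leq0$, because
$|Z|\leq\omega(R)$ where $|y|\geq R$, while $|Z|\leq\omega(0)$ and
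$2G\geq2e^{-1/8}>1$ where $|y|\leq R$.

As $Z$ is bounded and continuous, $w$ attains its maximum on
$\R^n\times[0,T]$ for each $T>0$. Since $Lw<0$, this can happen only at
$t=0$. Thus $w\leq0$ everywhere, and \eqref{C0 est} follows as
$\mu\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By assumption, $\omega(R)\leq\sqrt n\,\epsilon(R)\to0$ as $R\to\infty$.
Letting first $t\to\infty$ and then $R\to\infty$ in \eqref{C0 est}, we
see that $Z(\cdot,t)\to0$ uniformly.

Define $U_0:=Z$ and $U_{k+1}:=(U_k,\nabla U_k)$. By Lemma \ref{pair lem},
each $U_k$ solves a quadratic system. Let $\kappa_k$ be the corresponding
constant from Lemma \ref{grad lem}. Suppose that $U_k(\cdot,t)\to0$
uniformly. For any $\delta\in(0,\kappa_k]$, that lemma gives
$\sup_{\R^n}|\nabla U_k(\cdot,t)|\leq\delta/\kappa_k$ for all
sufficiently large $t$. Hence $U_{k+1}(\cdot,t)\to0$ uniformly. By
induction, every $U_k$ tends to zero uniformly. Since $\nabla^kZ$ is a
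component of $U_k$, the theorem is proved.
\end{proof}

\begin{remark}
Scaling gives a rate for the derivatives. The tensors
$Z^\sigma(x,t):=Z(\sigma x,\sigma^2t)$ solve the same system as $Z$, so
the constants $\kappa_k$ do not depend on $\sigma$. As $\sigma\to\infty$,
we have $Z^\sigma\to0$ uniformly on $\R^n\times[1,\infty)$. The induction
above then shows that $\nabla^kZ^\sigma\to0$ uniformly on
$\R^n\times[k+1,\infty)$. Evaluating at time $k+1$, we obtain
$$t^{k/2}\sup_{\R^n}\left|\nabla^k(g(t)-h)\right|\to0
\quad\text{as }t\to\infty.$$
\end{remark}

\end{document}
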